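\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{The Nelder--Mead Method Can Reflect Forever}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
In one and two dimensions, the diameters of the Nelder--Mead simplices
tend to zero for every strictly convex function with bounded level sets.
We settle the corresponding question in higher dimensions. For every
$n\ge3$, there is a strongly convex $C^\infty$ function, arbitrarily
close to a sum of squares, on which the method reflects a regular simplex
forever. No limit point of the vertices is stationary. We also show that
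this cannot happen if the function is real analytic or semialgebraic. For
such functions, the diameters tend to zero in every dimension.

\medskip\noindent
{\bf AMS-MSC2020:} 90C56, 65K05, 90C25, 03C64.
\end{abstract}

\section{Introduction}

The simplex method of Nelder and Mead \cite{NM} is among the most widely
used algorithms for the problem
\[
   \mathop{\rm minimize}_{x\in\R^n}\; f(x)
\]
when only function values are available. It maintains a simplex and tries
to replace its worst vertex. Implementations usually stop when the simplex,
or the spread of its function values, is small. A basic question is
whether this ever happens.

Lagarias, Reeds, Wright, and Wright \cite{LRWW} studied strictly convex
functions with bounded level sets. They proved convergence to the minimizer
for $n=1$. For $n=2$, they proved that the vertex values have a common
limit and that the diameters tend to zero. They left the case $n\ge3$ open;
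see also Wright's account \cite{Wright} of the open problems surrounding
the method.

Other work approaches this question from both sides. McKinnon \cite{McK}
gave strictly convex examples in the plane on which the triangles flatten
and converge to a nonstationary point. The Hessian at that point is
singular or does not exist. Lagarias, Poonen, and Wright \cite{LPW} showed
that in the plane, the method without expansions finds the minimizer of
every $C^2$ function with bounded level sets and positive definite Hessian.
In any dimension, the descent estimate of Gao and Han \cite{GH} for
uniformly convex functions forces the diameters to zero, provided that
infinitely many steps are expansions or contractions. Gal\'antai \cite{Gal}
related the method to infinite matrix products and obtained conditional
convergence theorems and examples of failure. To our knowledge, it has
remained unknown for each $n\ge3$ whether the diameters must tend to zero,
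even if $f$ is a strictly convex quadratic.

We show that the answer is negative for strongly convex $C^\infty$
functions in every dimension $n\ge3$ (Theorem~\ref{T-fail}). Thus neither
the diameter theorem of \cite{LRWW} nor the convergence theorem of
\cite{LPW} extends beyond the plane. We then show that the answer is
positive in every dimension for tame functions, which include all analytic
and all semialgebraic functions (Theorem~\ref{T-tame}).

The counterexample has a parallel in Leyffer's analysis \cite{Ley} of
the penalty interior-point algorithm. There, progress is bounded by a
residual, the infeasibility, that is unrelated to stationarity. An induction
shows that every iteration takes the same kind of step and at least halves
this residual, so a geometric series bounds the total progress. Our
residual is the excess of the worst vertex value over a fixed, nonoptimal
level. In contrast to \cite{Ley}, the steps stay long, and only the
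decreases in $f$ are summable.

Section~\ref{S-alg} states the method and the known diameter theorem.
Section~\ref{S-ex} constructs the counterexample. Section~\ref{S-rem}
identifies the cause of the failure and proves that tameness removes it.

\section{The Nelder--Mead Method}\label{S-alg}

We follow the formulation in \cite{LRWW}, with reflection coefficient $1$.
The expansion, contraction, and shrink coefficients satisfy $\chi>1$ and
$\gamma,\sigma\in(0,1)$. Their standard values are $\chi=2$ and
$\gamma=\sigma=1/2$. Our results hold for all admissible values and for
any rule that breaks ties.

The simplex after $k$ iterations is $\Delta^k$. Its vertices
$x_1^k,\dots,x_{n+1}^k$ are ordered so that their values satisfy
$f_1^k\le\dots\le f_{n+1}^k$. Dropping the superscripts, we put
\[
  c=\frac1n\sum_{i=1}^n x_i,\qquad x(\mu)=c+\mu(c-x_{n+1}),\qquad
  x_r=x(1),\qquad f_r=f(x_r).
\]

\medskip\noindent{\bf Nelder--Mead Method}
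\begin{tabbing}
\hspace{0.5cm}\=\hspace{0.6cm}\=\kill
1. {\em Initialization:} Take a nondegenerate simplex $\Delta^0$.\\
{\bf REPEAT}\\
\>2.\>Order the vertices and evaluate $f_r$.\\
\>3.\>If $f_1\le f_r<f_n$, accept $x_r$.\\
\>\>If $f_r<f_1$, accept $x(\chi)$ if $f(x(\chi))<f_r$, and $x_r$ otherwise.\\
\>\>If $f_n\le f_r<f_{n+1}$, accept $x(\gamma)$ if $f(x(\gamma))\le f_r$.\\
\>\>If $f_{n+1}\le f_r$, accept $x(-\gamma)$ if $f(x(-\gamma))<f_{n+1}$.\\
\>4.\>If a point was accepted, it replaces $x_{n+1}$.\\
\>\>Otherwise {\em shrink}: replace each $x_i$ by $x_1+\sigma(x_i-x_1)$.
\end{tabbing}

An iteration that accepts $x_r$, $x(\chi)$, $x(\gamma)$, or $x(-\gamma)$ is
called a {\em reflection}, an {\em expansion}, an {\em outside
contraction}, or an {\em inside contraction}, respectively. Accepting
$x(\mu)$ multiplies the volume by $|\mu|$, and all simplices are
nondegenerate. The theory in \cite{LRWW} rests on one assumption.
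\begin{description}
\item[{[SC]}] The function $f:\R^n\to\R$ is strictly convex and has bounded
level sets.
\end{description}

\begin{theorem}[\cite{LRWW}]\label{T-known}
Suppose that $n\le2$, that {\bf [SC]} holds, and that the coefficients are
standard. Then $f^k_{n+1}-f^k_1\to0$ and $\diam\Delta^k\to0$.
\end{theorem}

We now show that both conclusions fail as soon as $n\ge3$.

\section{A Counterexample}\label{S-ex}

Let $\|\cdot\|$ be the Euclidean norm. For a smooth function $h$, let
$\|h\|_{C^s}$ be the supremum over $\R^n$ of the operator norms of its
derivatives of orders $0,\dots,s$.

\begin{theorem}\label{T-fail}
Let $n\ge3$ and $s\ge2$ be integers, and let $0<\eta\le1$. There are a point
$z$, a compactly supported $C^\infty$ function $h$ with
$\|h\|_{C^s}\le\eta$, and a nondegenerate simplex $\Delta^0$ such that the
method applied to
\begin{equation}\label{E-f}
   f(x)=\|x-z\|^2+h(x)
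\end{equation}
behaves as follows.
\begin{enumerate}
\item[(a)] Every iteration is a reflection with $f_1<f_r<f_n<f_{n+1}$, and
all simplices are congruent.
\item[(b)] The value $f_1^k$ is constant, and
$\min f<f_1^0<\lim_k f_{n+1}^k$. In particular, no limit point of the
vertices is stationary.
\end{enumerate}
The simplex $\Delta^0$ can be chosen regular. If $n\ge4$, one can instead
arrange that all simplices lie in the closed unit ball while the minimizer
has any prescribed norm $R>1$.
\end{theorem}

The Hessian of (\ref{E-f}) has its eigenvalues in $[2-\eta,2+\eta]$, so
{\bf [SC]} holds. In the example, $n-2$ vertices stay fixed and the other
three move on a two-dimensional sphere. We first construct their path, and
then a function that makes the method follow it.

Choose unit vectors $a_1,a_2,a_3\in\R^3$ with $a_i^Ta_j=1/(n-1)$ for
$i\ne j$. The Gram matrix is positive definite, so such vectors exist and
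form a basis. For $\{i,j,l\}=\{1,2,3\}$, let $S_i$ be the orthogonal
reflection in the plane spanned by $a_j$ and $a_l$. The projection of $a_i$
onto this plane is $(a_j+a_l)/n$. Hence
\begin{equation}\label{E-S}
   S_ia_i=\frac2n(a_j+a_l)-a_i,\qquad S_ia_j=a_j,\qquad S_ia_l=a_l .
\end{equation}

A word $w=i_1\cdots i_k$ in the letters $1,2,3$ is {\em reduced} if adjacent
letters differ. Put
\[
  S_w=S_{i_1}\cdots S_{i_k},\qquad
  T(w)=(S_wa_1,S_wa_2,S_wa_3),\qquad v(w)=S_wa_{i_k}.
\]
For the empty word, $S_w=I$ and $v(w)$ is not defined. By (\ref{E-S}), the
triple $T(wi)$ is obtained from $T(w)$ by replacing its $i$th entry by
\begin{equation}\label{E-flip}
   v(wi)=\frac2n\,(S_wa_j+S_wa_l)-S_wa_i .
\end{equation}

The first lemma shows that different words lead to different points. Its
first step adapts the divisibility argument behind \'Swierczkowski's
theorem \cite{Swi} that chains of regular tetrahedra do not close up.

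\begin{lemma}\label{L-distinct}
The points $a_1,a_2,a_3$ and the points $v(w)$, where $w$ ranges over the
nonempty reduced words, are pairwise distinct.
\end{lemma}

\begin{proof}
Since $n\ge3$, the fraction $2/n$ is not an integer. Let $p$ be a prime
dividing its denominator in lowest terms, so that the $p$-adic absolute
value $\tau=|2/n|_p$ exceeds $1$. All the points have rational coordinates
in the basis $a_1,a_2,a_3$. Let $N(x)$ be the largest $p$-adic absolute
value of the coordinates of $x$. Then $N(x+y)\le\max\{N(x),N(y)\}$, with
equality if $N(x)\ne N(y)$.

We claim that for a reduced word $w$ of length $k\ge1$,
\begin{equation}\label{E-norm}
   N(v(w))=\tau^k,
\end{equation}
and that the other two entries of $T(w)$ satisfy $N\le\tau^{k-1}$. For
$k=1$, this follows from (\ref{E-S}). Suppose that it holds for $w$ and that
$wi$ is reduced. Then $v(w)$ is one of the two terms in parentheses in
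(\ref{E-flip}), so $N(v(wi))=\tau^{k+1}$. The other entries are unchanged,
which proves the claim.

It follows that $v(w)\notin\{a_1,a_2,a_3\}$ and that $S_w\ne I$. Let
$\bar w$ be the reversal of $w$, so that $S_{\bar w}=S_w^{-1}$. If $w\ne w'$
are reduced, then cancelling equal adjacent letters in $\bar ww'$ leaves a
nonempty reduced word. Hence distinct reduced words have distinct matrices.

Now suppose that $v(w)=v(w')$. By (\ref{E-norm}), the two words have the
same length. Let $i$ be the last letter of $w$, and let $j,l$ be the other
two letters. The product $S_jS_l$ is a rotation about $a_i$ through an angle
$\pm\theta$, where by symmetry $\theta$ does not depend on $i$. Exchanging
$j$ and $l$ reverses the sign. Thus the reduced word $wjl\bar w$ gives a
rotation about $v(w)$ through $\pm\theta$. The same holds for the
corresponding word $w'j'l'\bar w'$, and we can order $j',l'$ so that the two
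rotations agree. The two words are then equal, and therefore $w=w'$.
\end{proof}

Next we select a path that never returns close to a point it has visited.
This amounts to countably many requirements. We assign them to disjoint
arithmetic progressions of steps, a device from Schmidt's games \cite{Sch}.

\begin{lemma}\label{L-path}
There is an infinite reduced word $i_1i_2\cdots$, with prefixes
$w_k=i_1\cdots i_k$, such that the sequence
\[
   (y_1,y_2,y_3,y_4,y_5,\dots)=(a_1,a_2,a_3,v(w_1),v(w_2),\dots)
\]
satisfies
\begin{equation}\label{E-isol}
   \inf_{l\ne m}\|y_l-y_m\|>0\qquad\mbox{for every }m.
\end{equation}
Each of the three letters occurs infinitely often in this word.
\end{lemma}

\begin{proof}
Let $\delta_m$ be the least value of $\|v(u)-v(u')\|$ over distinct nonempty
reduced words $u,u'$ of length at most $2^m$. It is positive by
Lemma~\ref{L-distinct}. Once $y_m$ is known, let $U_m$ be the open ball with
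center $y_m$ and radius $\delta_m/2$.

Suppose that $w_{k-1}$ has been chosen. Let $m\ge1$ be the integer for which
$k$ is an odd multiple of $2^{m-1}$. Since $m\le k$, the point $y_m$ is
known. Consider the nonempty words $u$ of length at most $2^m$ for which
$w_{k-1}u$ is reduced. The points
\[
   v(w_{k-1}u)=S_{w_{k-1}}v(u)
\]
are at least $\delta_m$ apart, because $S_{w_{k-1}}$ is orthogonal. So at
most one such $u$ gives a point in $U_m$. Choose $i_k$ different from the
first letter of this $u$, if it exists, and from $i_{k-1}$, if $k>1$. At
most two of the three letters are excluded. Whatever the later choices are,
\[
   v(w_l)\notin U_m\qquad\mbox{for }k\le l<k+2^m .
\]
The next odd multiple of $2^{m-1}$ is $k+2^m$. Hence $v(w_l)\notin U_m$ for
all $l\ge2^{m-1}$. The finitely many remaining terms, other than $y_m$
itself, differ from $y_m$ by Lemma~\ref{L-distinct}. This proves
(\ref{E-isol}).

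If some letter occurred only finitely often, the word would have the form
$wjljljl\cdots$. The sequence $(y_m)$ would then contain the points
$S_w(S_jS_l)^ta_l$ for all $t\ge1$. Positive powers of an orthogonal matrix
come arbitrarily close to $I$, so the point with $t=1$ would violate
(\ref{E-isol}).
\end{proof}

Fix this word, and let $q_k=S_{w_{k-1}}a_{i_k}$ be the point discarded in
passing from $T(w_{k-1})$ to $T(w_k)$. The points $y_m$ are distinct, and
every letter recurs, so each $y_m$ is discarded exactly once. Thus $(q_k)$
is a rearrangement of $(y_m)$. Since $i_{k+1}\ne i_k$, the point $q_{k+1}$
is already an entry of $T(w_{k-1})$. Consequently, up to the order of the
entries,
\begin{equation}\label{E-order}
   T(w_{k-1})=(q_k,q_{k+1},q_m)\quad\mbox{and}\quad v(w_k)=q_{m'},
   \qquad\mbox{with } m,m'>k+1 .
\end{equation}

Identify $\R^3$ with $\R^3\times\{0\}\subset\R^n$, and let $\Sigma$ be its
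unit sphere. Let $b_1,\dots,b_{n-2}$ be affinely independent points of
$E=\{0\}\times\R^{n-3}$ with sum zero. For $n=3$, this means $b_1=0$. The
affine hull of the $b_j$ is $E$, so the simplex $\Delta^0$ with vertices
$b_1,\dots,b_{n-2},a_1,a_2,a_3$ is nondegenerate. Finally, fix a $C^\infty$
function $\phi\ge0$ on $\R^n$ with $\phi(0)=1$ and $\phi(x)=0$ for
$\|x\|\ge1$.

\begin{lemma}\label{L-run}
Let $g$ be a $C^\infty$ function that equals a constant $\ell$ on $\Sigma$
and satisfies $g(b_j)<\ell$ for all $j$. There is a $C^\infty$ function
$\psi\ge0$, supported within distance $1/4$ of $\Sigma$, with
$\|\psi\|_{C^s}\le\eta/2$, for which the following holds. The method applied
to $f=g+\psi$ from $\Delta^0$ satisfies, for all $k\ge0$,
\begin{gather}
 \Delta^k\mbox{ has the vertices }b_1,\dots,b_{n-2}\mbox{ and }T(w_k),
                                                        \label{E-ind1}\\
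 f_1^k<\ell<f_r^k<f_n^k<f_{n+1}^k,                      \label{E-ind2}\\
 f_{n+1}^{k+1}-\ell\le\tfrac12\,(f_{n+1}^k-\ell).       \label{E-ind3}
\end{gather}
\end{lemma}

\begin{proof}
By (\ref{E-isol}), there are radii $\rho_k\in(0,1/4]$ such that
$\|q_l-q_k\|\ge\rho_k$ for all $l\ne k$. Put
$\phi_k(x)=\phi((x-q_k)/\rho_k)$, and choose $\epsilon_k>0$ successively so
that
\[
   \epsilon_k\|\phi_k\|_{C^{s+k}}\le2^{-k-1}\eta,\qquad
   \epsilon_{k+1}\le\epsilon_k/2 .
\]
The series $\psi=\sum_{k\ge1}\epsilon_k\phi_k$ converges uniformly, as does
each of its termwise derivatives. So $\psi$ has the stated smoothness,
support, and norm. Moreover, $\phi_k(q_l)=0$ for $l\ne k$, and $E$ has
distance $1$ from $\Sigma$. Therefore
\[
   f(q_k)=\ell+\epsilon_k,\qquad f(b_j)=g(b_j)<\ell .
\]

We argue by induction. Statement (\ref{E-ind1}) holds for $\Delta^0$.
Suppose that it holds for $\Delta^{k-1}$. By (\ref{E-order}), the worst
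vertex is $q_k$, the second worst is $q_{k+1}$, and the best is one of the
$b_j$. The $b_j$ sum to zero, so (\ref{E-flip}) gives
\[
   x_r=\frac2n(q_{k+1}+q_m)-q_k=v(w_k)=q_{m'} .
\]
Since $m'>k+1$, we have $0<\epsilon_{m'}<\epsilon_{k+1}<\epsilon_k$, which
gives (\ref{E-ind2}) for $\Delta^{k-1}$. The method accepts $x_r$, and
(\ref{E-ind1}) holds for $\Delta^k$. Finally,
$f^k_{n+1}=\ell+\epsilon_{k+1}$ yields (\ref{E-ind3}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-fail}]
In Lemma~\ref{L-run}, the simplex $\Delta^k$ is the image of $\Delta^0$
under the orthogonal map that acts as $S_{w_k}$ on $\R^3$ and fixes $E$.
Thus (a) holds. Also, $f_1^k=\min_jg(b_j)<\ell=\lim_k f^k_{n+1}$. It remains
to choose $g$ and the $b_j$ so that $f$ has the form (\ref{E-f}) and no
$b_j$ minimizes $f$. Every limit point of the vertices then has a value
above $\min f$, and by convexity it is not stationary.

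For a regular simplex, take $z=0$ and $\ell=1$. Let the $b_j$ form a regular
simplex centered at $0$ with squared edge length $2(n-2)/(n-1)$. Then
$\|b_j\|^2=(n-3)/(n-1)<1$, and for $i\ne l$,
\[
   \|a_i-a_l\|^2=\|a_i-b_j\|^2=\frac{2(n-2)}{n-1},
\]
so $\Delta^0$ is regular. If $n\ge4$, take $g(x)=\|x\|^2$. Since $\psi\ge0$
vanishes on $E$, the minimizer of $f$ is $0$, which is not one of the $b_j$.
If $n=3$, take
\[
   g(x)=\|x\|^2+\lambda\,(a_1^Tx)\,\phi(2x),
\]
with $\lambda>0$ so small that the second term has $C^s$ norm at most
$\eta/2$. Then $g=1$ on $\Sigma$, $g(b_1)=0$, and
$\nabla f(b_1)=\lambda a_1\ne0$.

For the last assertion, let $n\ge4$ and take $z\in E$ with $\|z\|=R$. Put
$g(x)=\|x-z\|^2$ and $\ell=R^2+1$, and choose the $b_j$ with
$\|b_j\|\le1/(4R)$. Then $g=\ell$ on $\Sigma$ and
$g(b_j)\le R^2+9/16<\ell$. The minimizer of $f$ is $z$, and all vertices
have norm at most $1$.
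\end{proof}

For $n=3$, the gradient at the best vertex is small only because we asked
for a nearly quadratic function. Lemma~\ref{L-run} also applies to
\[
   g(x)=\|x\|^4+\|x\|^2+\tfrac23\,(a_1^Tx)\,(\|x\|^2-1),\qquad \ell=2 .
\]
Here $\nabla^2g(x)\succeq(2-4\|x\|+4\|x\|^2)I\succeq I$, and
$\|\nabla f(b_1)\|=2/3$. The method also commutes with affine changes of
variables. Hence for $n\ge3$, {\em every} nondegenerate starting simplex
leads to this failure on some strongly convex $C^\infty$ function.

\section{Discussion and Remedy}\label{S-rem}

The failure differs from McKinnon's, in which the simplex degenerates. Here
the simplex can stay regular, so no safeguard on its shape would react. The
cause is the test $f_r<f_n$, which accepts any decrease, however small. By
(\ref{E-ind3}), the sum of the vertex values falls by at most $2\epsilon_1$
over the whole run, and no contraction is ever attempted.

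One known remedy is to demand a sufficient decrease \cite{Kel,Tse}. A
threshold that is a positive function of the diameter would eventually
reject the reflections in our example. We show that for a large class of
functions, the method needs no such change.

An {\em o-minimal structure} on the real field is a collection of subsets of
the spaces $\R^m$, called {\em definable}, with the following properties.
It contains the semialgebraic sets. It is closed under Boolean operations,
products, and coordinate projections. Its subsets of $\R$ are finite unions
of points and intervals. A function is definable if its graph is.

We call $f$ {\em tame} if its restriction to each closed ball is definable
in some o-minimal structure. Semialgebraic functions and real-analytic
functions are tame. So are functions built from polynomials, $\exp$, $\log$,
and $\max$ by finitely many arithmetic operations and compositions
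\cite{DM}.

\begin{theorem}\label{T-tame}
Let $n\ge1$, and let $f$ be a tame function satisfying {\bf [SC]}. For every
nondegenerate starting simplex, $\diam\Delta^k\to0$ and
$f_{n+1}^k-f_1^k\to0$.
\end{theorem}

The first step shows that endless reflection is the only obstacle. For
uniformly convex functions, this goes back to \cite{GH}.

\begin{lemma}\label{L-alt}
Under {\bf [SC]}, no shrink occurs. Either $\diam\Delta^k\to0$, or all but
finitely many iterations are reflections.
\end{lemma}

\begin{proof}
We have $f(c)\le f_n$ and $c\ne x_{n+1}$. By strict convexity, every
attempted contraction is therefore accepted. So each iteration replaces
$x^k_{n+1}$ by a point $x_+^k$ of smaller value, and all vertices stay in a
compact level set. The values $f^k_{n+1}$ are nonincreasing and have a limit
$f^*$. The sum of the vertex values is bounded below and falls by
$f^k_{n+1}-f(x_+^k)$ at each step. Hence $f(x^k_+)\to f^*$.

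Consider an infinite sequence of iterations of one type, other than
reflection, along which the ordered vertices converge. Denote the limits by
the same symbols without superscripts. Then $f(x_i)\le f^*$, $f(c)\le f^*$,
and $f(x_+)=f^*$. For inside contractions, outside contractions, and
expansions, respectively,
\[
\begin{array}{ll}
 x_+=(1-\gamma)c+\gamma x_{n+1}, & f(x_{n+1})\le f^*,\\
 x_+=(1-\gamma)c+\gamma x_r,     & f(x_r)\le f^*,\\
 x_r=(1-\chi^{-1})c+\chi^{-1}x_+,\quad & f(x_r)\ge f^* .
\end{array}
\]
In each case, a point of value at least $f^*$ is a proper convex combination
of two points of value at most $f^*$. By strict convexity, the three points
coincide. Thus $x_{n+1}=c$ and $f(c)=f^*$. Strict convexity then gives
$x_1=\dots=x_n=c$.

By compactness, the diameters tend to zero along the iterations that are not
reflections, if there are infinitely many of them. Such an iteration
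multiplies the diameter by at most $1+\chi$. A reflection preserves
$\sum_{i<j}\|x_i-x_j\|^2$, because
\[
   \sum_{i=1}^n\|x-x_i\|^2=n\|x-c\|^2+\sum_{i=1}^n\|x_i-c\|^2
\]
and $\|x_r-c\|=\|x_{n+1}-c\|$. A run of reflections of any length therefore
multiplies the diameter by at most $\sqrt{n(n+1)/2}$. The lemma follows.
\end{proof}

To exclude endless reflection, we use three published results.
\begin{description}
\item[{[Dim]}] (\cite[Chapter 4]{vdD}.) The dimension of a nonempty
definable set $X$ is the largest $d$ such that some coordinate projection of
$X$ to $\R^d$ has interior; the empty set has dimension $-\infty$. For
nonempty $X$, one has $\dim(\overline X\setminus X)<\dim X$. A definable set
with empty interior is nowhere dense.
\item[{[Lim]}] (Marker and Steinhorn \cite{MS}; see also \cite{Pil}.) Let
$A\subset\R^m\times\R^{m'}$ be definable, let $(t_j)$ be a sequence in
$\R^m$, and let $\mathcal U$ be a nonprincipal ultrafilter on $\mathbb N$.
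Then the set
\[
  \lim_{\mathcal U}A_{t_j}
   =\bigl\{y:\{j:(t_j,y)\in A\}\in\mathcal U\bigr\}
\]
is definable. This is the definability of all types over an o-minimal
expansion of the real field, applied to the type of $(t_j)$ in the
ultrapower.
\item[{[Rec]}] (Birkhoff; see \cite[Chapter 1]{Fur}.) If $P$ is a continuous
map of a nonempty compact metric space into itself, then there are a point
$\omega$ and integers $r_j\to\infty$ with $P^{r_j}\omega\to\omega$.
\end{description}
The limit in {\bf [Lim]} contains each point that lies in all but finitely
many fibers $A_{t_j}$, and it omits each point that lies in only finitely
many. By {\bf [Dim]} and Baire's theorem, a definable set covered by
countably many definable sets of dimension less than $d$ has dimension less
than $d$.

\begin{lemma}\label{L-order}
Let $z_0,z_1,\dots$ be a sequence in $\R^m$ in which every term is the limit
of a subsequence. There is no definable set $Q\subset\R^m\times\R^m$ such
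that $(z_k,z_l)\in Q$ if and only if $l>k$.
\end{lemma}

\begin{proof}
Suppose that $Q$ exists. Among the definable sets containing every $z_k$,
choose one, $X$, of least dimension $d$. Consider the definable families
\[
   D_z=\{y\in X:(z,y)\in Q\},\qquad B_z=\overline{D_z}\setminus D_z .
\]
The set $D_{z_k}$ contains $z_l$ exactly when $l>k$, so its closure contains
the whole sequence. Hence $z_0,\dots,z_k\in B_{z_k}$. Also,
$\dim B_{z_k}<d$ by {\bf [Dim]}. The set $\lim_{\mathcal U}B_{z_k}$ is
definable by {\bf [Lim]} and contains the whole sequence. It is covered by
the sets $B_{z_k}$, so its dimension is less than $d$. This contradicts the
choice of $X$.
\end{proof}

\begin{lemma}\label{L-descent}
Let $(Y_k)$ be a bounded sequence of square matrices with
$\inf_k|\det Y_k|>0$. Suppose that $Y_k^{-1}Y_{k+1}$ takes only finitely many
values. Then there is no definable function $F$ with $F(Y_{k+1})<F(Y_k)$ for
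all $k$.
\end{lemma}

\begin{proof}
The $Y_k$ lie in a compact set $K$ of invertible matrices. Let $\Omega$ be
the closure, in the compact metrizable space $K^{\mathbb N}$, of the set of
shifted sequences $(Y_{m+k})_{k\ge0}$. Apply {\bf [Rec]} to the shift on
$\Omega$. We obtain a sequence $(Z_k)\in\Omega$, integers $m_j$, and
integers $r_j\to\infty$ such that, for each $k$,
\[
   Y_{m_j+k}\to Z_k\quad\mbox{and}\quad Z_{r_j+k}\to Z_k
   \qquad\mbox{as } j\to\infty .
\]
Put $G_k=Z_0^{-1}Z_k$. Every term of $(G_k)$ is the limit of a subsequence.
For fixed $k$, the matrices $Y_{m_j}^{-1}Y_{m_j+k}$ lie in a finite set and
converge to $G_k$. Therefore
\begin{equation}\label{E-exact}
   Y_{m_j+k}=Y_{m_j}G_k\qquad\mbox{for all sufficiently large }j .
\end{equation}

Suppose that $F$ exists. The set $A=\{(Y,G,G'):F(YG')<F(YG)\}$ is definable,
and by {\bf [Lim]} so is $Q=\lim_{\mathcal U}A_{Y_{m_j}}$. Fix $k$ and $l$.
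By (\ref{E-exact}), for large $j$ the pair $(G_k,G_l)$ lies in $A_{Y_{m_j}}$
exactly when $F(Y_{m_j+l})<F(Y_{m_j+k})$, that is, exactly when $l>k$. Thus
$(G_k,G_l)\in Q$ if and only if $l>k$, contrary to Lemma~\ref{L-order}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-tame}]
Suppose that the diameters do not tend to zero. By Lemma~\ref{L-alt}, we may
discard finitely many iterations and assume that all are reflections. Let
$Y_k$ be the matrix of order $n+1$ whose columns are the vertices of
$\Delta^k$, each with an entry $1$ appended. A new vertex takes the column
of the vertex it replaces. If this is column $i$, then $Y_{k+1}=Y_kM_i$.
Here $M_i$ agrees with the identity except in column $i$, which has $-1$ on
the diagonal and $2/n$ elsewhere.

Since $\det M_i=-1$, the number $|\det Y_k|$ is a positive constant. All
vertices lie in one closed ball, so $(Y_k)$ is bounded. Redefine $f$ to be
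zero outside this ball. The sum of the vertex values is then a definable
function of $Y_k$, and it decreases strictly at each step. This contradicts
Lemma~\ref{L-descent}. Hence $\diam\Delta^k\to0$. The second assertion
follows from the uniform continuity of $f$ on the ball.
\end{proof}

For smooth tame functions satisfying {\bf [SC]}, the method can therefore
fail only if the simplex degenerates. By Theorem~\ref{T-fail}, this
statement is false without tameness.

\begin{corollary}
Let $f$ be a tame $C^1$ function satisfying {\bf [SC]}. If
$\vol(\Delta^k)/(\diam\Delta^k)^n$ is bounded away from zero, then all
vertices converge to the minimizer.
\end{corollary}

\begin{proof}
The volume tends to zero by Theorem~\ref{T-tame}, so there are infinitely
many contractions. Along a subsequence of them, $x_1^k\to x^*$ and
$(x^k_i-x^k_1)/\diam\Delta^k\to u_i$, where the $u_i$ are affinely
independent. Put $t_i=\nabla f(x^*)^Tu_i$. In the limit, the ordering of the
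vertices and the inequality $f_r\ge f_n$ give
\[
   t_1\le\dots\le t_{n+1},\qquad \frac2n\sum_{i=1}^nt_i\ge t_n+t_{n+1}.
\]
Hence all $t_i$ are equal, and $\nabla f(x^*)=0$. The monotone sequence
$f^k_{n+1}$ therefore tends to $\min f$, and the claim follows from
{\bf [SC]}.
\end{proof}

Two limitations should be noted. The counterexample concerns exact
arithmetic and one starting simplex, and we do not claim that it survives
perturbation. Also, Theorem~\ref{T-tame} shows that the usual stopping tests
are eventually met, but not that they are met near the minimizer. In
particular, it does not decide whether the method always minimizes
$x^2+y^2$ in the plane.

\end{document}
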